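\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Wasserstein distances sliced along $k$-planes]{Sharp exponents for Wasserstein distances sliced along $k$-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On a ball of $\R^d$, we compare the $p$-Wasserstein distance with the $L^r$ norm, over all $k$-dimensional subspaces, of the $1$-Wasserstein distance between the projected measures. We determine the optimal H\"older exponent for all $d$, $k$, $p$ and $r$. The case $k=1$ was known. For $p=1$ and the maximum over all $k$-planes, the exponent is $(1+\frac{d(d-k)}{2d-k-1})^{-1}$. The upper bound, which holds up to a logarithmic factor, rests on a weighted $L^2$ estimate for the X-ray transform. Sharpness follows from a random superposition of thin discs.
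\end{abstract}

\section{Introduction}

Let $1\le k\le d-1$, let $G(d,k)$ be the Grassmannian of $k$-dimensional subspaces of $\R^d$ with its invariant probability measure, and let $P_\xi$ be the orthogonal projection onto $\xi\in G(d,k)$. For probability measures $\mu,\nu$ on $\R^d$, $1\le q<\infty$ and $1\le r\le\infty$, set
\begin{equation}\label{eq:def}
\SW^k_{q,r}(\mu,\nu):=\big\|\xi\mapsto \W_q(P_{\xi\#}\mu,P_{\xi\#}\nu)\big\|_{L^r(G(d,k))},
\end{equation}
where $\W_q$ is the Wasserstein distance of order $q$. When $k=1$, the choices $r=q$ and $r=\infty$ give the sliced distance \cite{RPDB} and the max-sliced distance \cite{Desh}. For general $k$, the choice $r=\infty$ gives the projection robust distance \cite{PC}. These quantities serve as substitutes for Wasserstein distances in high dimension, and they are all bounded by $\W_q$. The information lost by projecting is measured by the supremum of the exponents $\alpha$ for which
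\begin{equation}\label{eq:holder}
\W_p(\mu,\nu)\le C\,\SW^k_{q,r}(\mu,\nu)^\alpha\qquad\text{for all $\mu,\nu$ supported in the unit ball.}
\end{equation}
We call this supremum the optimal exponent.

\smallskip

For projections onto lines the answer is known. When $p=q=r=1$, Bonnotte \cite{Bon} obtained $\alpha=\frac1{d+1}$, and Carlier, Figalli, M\'erigot and Wang \cite{CFMW} found the optimal value $\frac1d$. When $p=q=1$ and $r=\infty$, Bobkov and G\"otze \cite{BG} obtained $\alpha=\frac2{d+2}$, improving on Hahn and Quinto \cite{HQ}, and Niles-Weed and Shkrob \cite{NWS} proved this to be optimal. Very recently, Zighem \cite{Zig} showed that for $k=1$ and all $p,q,r$ the optimal exponent is
\begin{equation}\label{eq:zighem}
\frac{1}{\max\{p,\;2+\frac{d-2}{\min\{r,2\}}\}}.
\end{equation}

\smallskip

Less is known for $k\ge2$. The main result of \cite{CFMW}, Theorem 3.1 there, is the estimate
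\begin{equation}\label{eq:cfmw}
\W_1(\mu,\nu)\lesssim \SW^k_{1,1}(\mu,\nu)^{\frac1{d-k+1}}
\end{equation}
on the unit ball, whose sharpness is shown there only for $k=1$. H\"older bounds for the projection robust distance of order $2$ under moment conditions appear in \cite{TM}, and Lipschitz bounds for certain discrete measures appear in \cite{NWS}. To our knowledge, the best exponent available for $p=q=1$ and $r=\infty$ is $\max\{\frac1{d-k+1},\frac2{d+2}\}$, which comes from \eqref{eq:cfmw} and \cite{BG}.

\subsection*{Contributions}
In Section~\ref{sec:main} we prove that for $q=1$, and for all $d$, $k$, $p$ and $r$, the optimal exponent in \eqref{eq:holder} is $1/\max\{p,s\}$, where
\begin{equation}\label{eq:s}
s:=2+\frac{d-k-1}{\min\{r,r_*\}},\qquad r_*:=2-\frac{k-1}{d-1}.
\end{equation}
For $k=1$ this is \eqref{eq:zighem}. For $r=1$ it shows that \eqref{eq:cfmw} is sharp, and that $\W_1$ can be replaced there by $\W_p$ for every $p<d-k+1$. The main new case is $r>1$ and $2\le k\le d-2$, where \eqref{eq:cfmw} improves by a power. The threshold $r=2$ in \eqref{eq:zighem}, which comes from Plancherel's theorem, is then replaced by a smaller one.

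The upper bounds in \cite{CFMW,Zig} represent a test function as an average of functions of $P_\xi x$, and bound each of these in the supremum norm. For $k\ge2$ and $r>1$, this leads to maximal estimates of Kakeya type. We avoid them by showing that the projections of $\mu-\nu$ carry little mass where those functions are large. The proof is an $L^2$ form of Wolff's hairbrush argument \cite{Wolff}, combined with C\'ordoba's argument \cite{Cor}. The passage from a single scale to $\W_p$ uses an inequality of \cite{Zig}, and our examples adapt those of \cite{CFMW,NWS}.

Section~\ref{sec:q} extends the upper bound of \cite{Zig} for $p=q=r$ to all $k$. As a consequence, for $2\le k\le d-2$ the optimal exponent depends on $q$, which does not happen for $k=1$.

Two questions remain open. Our estimate for $p\le s$ contains a logarithmic factor, and we do not know in general whether it can be removed. For $q>1$ and $k\ge2$, we find the optimal exponent only in part of the range.

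\section{Sharp comparison for projections onto $k$-planes}\label{sec:main}

\subsection{Notations and preliminaries}\label{sec:prel}
Throughout, $n:=d-k$, so that $r_*=\frac{d+n-1}{d-1}$. Implicit constants depend only on $d,k,p,r$. The closed ball of radius $R$ centered at $0$ is $B_R$, and $\hat f(\eta)=\int e^{-2\pi i x\cdot\eta}f(x)\dd x$. For $f\in L^1(\R^d)$, let $P_\xi f$ be the density of $P_{\xi\#}(f\dd x)$, and put
\[
[f]_r:=\big\|\xi\mapsto\|P_\xi f\|_{L^1(\xi)}\big\|_{L^r(G(d,k))}.
\]
Projections commute with convolution. Hence, for a Schwartz function $\vartheta$,
\begin{equation}\label{eq:conv}
[\vartheta*f]_r\le\|\vartheta\|_1[f]_r,\qquad [\vartheta*(\mu-\nu)]_r\le\|\nabla\vartheta\|_1\,\SW^k_{1,r}(\mu,\nu).
\end{equation}
The second bound follows by integrating $\|\vartheta(\cdot-y)-\vartheta(\cdot-y')\|_1\le|y-y'|\,\|\nabla\vartheta\|_1$ against an optimal coupling of the projections.

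We shall use the following inequality \cite[Theorem 1.3]{Zig}. Let $\chi$ be a probability density supported in $B_1$ and let $\chi_h=h^{-d}\chi(\cdot/h)$. Then, for probability measures $\mu,\nu$ on $B_1$ and $1\le p<\infty$,
\begin{equation}\label{eq:multi}
\W_p(\mu,\nu)^p\le\frac{10^p}{2}\sum_{j\ge0}2^{-pj}\|\chi_{2^{-j}}*(\mu-\nu)\|_1 .
\end{equation}

\smallskip

It is convenient to work in a chart of the Grassmannian. Write $x=(y,t)\in\R^k\times\R^n$, with dual variable $\eta=(\zeta,\tau)$. For a matrix $z\in\R^{k\times n}$, let
\[
X_zf(y):=\int_{\R^n}f(y+zt,t)\dd t,\qquad\text{so that}\qquad \widehat{X_zf}(\zeta)=\hat f(\zeta,-z^T\zeta).
\]
This is the image of $f$ under $\pi_z(y,t)=y-zt$. If $\xi(z)=(\ker\pi_z)^\perp$, then $\|X_zf\|_1=\|P_{\xi(z)}f\|_1$. In the chart $z\mapsto\xi(z)$ the invariant measure has a continuous positive density, so
\begin{equation}\label{eq:chart}
\int_{[-3,3]^{k\times n}}\|X_zf\|_1^r\dd z\lesssim[f]_r^r\qquad(r<\infty).
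\end{equation}

In any dimension $m\le d$ we use the notation
\begin{align*}
\Gamma&:=\{\eta\in\R^m:\ \tfrac14\le\eta_1\le4,\ |\eta_j|\le\tfrac{\eta_1}{4d}\text{ for }j\ge2\},\\
\HH&:=\{\psi\in L^2(\R^m):\ \hat\psi\text{ vanishes unless }\tfrac18\le\eta_1\le8\}.
\end{align*}
Multiplication by a bounded function of $t$ preserves $\HH$. Let $z_1\in\R^n$ be the first row of $z$, and fix the other rows. The map $z_1\mapsto-z^T\zeta$ has Jacobian $|\zeta_1|^n$. Therefore, for any $k$ and $n$, and any $\psi\in\HH$ with bounded support in $t$,
\begin{equation}\label{eq:planch}
\int_{\R^n}\|X_z\psi\|_2^2\dd z_1=\int\zeta_1^{-n}|\hat\psi|^2\dd\eta\le8^n\|\psi\|_2^2.
\end{equation}

The same change of variables gives a duality formula. Let $Z:=[-1,1]^{k\times n}$, let $N\ge2$, and let $f$ be a Schwartz function with $\hat f$ supported in $\Gamma$. Choose a Borel function $g$ with $|g|\le\one_{B_N}$ and $\int f\bar g=\|f\|_{L^1(B_N)}$. Define $\phi$ by $\hat\phi=m(\eta_1)\hat g$, where $m\in C_c^\infty((\frac18,8))$ is a fixed real function equal to $2^{-n(k-1)}\eta_1^n$ on $[\frac14,4]$. If $(\zeta,\tau)\in\Gamma$ and the other rows of $z$ have entries in $[-1,1]$, then $\tau=-z^T\zeta$ for exactly one $z_1$, and this $z_1$ lies in $[-1,1]^n$. Hence
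\begin{equation}\label{eq:dual}
\|f\|_{L^1(B_N)}=\int_Z\int_{\R^k}X_zf\;\overline{X_z\phi}\dd y\dd z .
\end{equation}
The function $\phi$ is the convolution of $g$, in the variable $y_1$, with a fixed Schwartz function. It belongs to $\HH$ and vanishes unless $|x_j|\le N$ for all $j\ge2$. Moreover,
\begin{equation}\label{eq:phi}
|\phi|\lesssim1,\qquad\int|\phi|^2\dd y_1\lesssim N,\qquad\|\phi\|_2^2\lesssim N^d,\qquad|X_z\phi|\lesssim N^n.
\end{equation}

\subsection{Control of $\W_p$ by $\SW^k_{1,r}$}
Since the case $k=1$ is covered by \eqref{eq:zighem}, we assume $k\ge2$ in the rest of this section.

\begin{Thm}\label{th:main}
Let $2\le k\le d-1$, $1\le p<\infty$ and $1\le r\le\infty$, and define $s$ by \eqref{eq:s}. There is a constant $C=C(d,k,p,r)$ such that, for all probability measures $\mu\ne\nu$ on $B_R$, with $D:=\SW^k_{1,r}(\mu,\nu)/R$,
\[
\W_p(\mu,\nu)\le CR\times\begin{cases}D^{1/s}\,\log^7(e+1/D)&\text{if }p\le s,\\ D^{1/p}&\text{if }p>s.\end{cases}
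\]
If $p<s$, and either $r=1$ or $k=d-1$, the logarithm can be omitted. In all cases, \eqref{eq:holder} with $q=1$ fails for every $\alpha>1/\max\{p,s\}$.
\end{Thm}

\textbf{The projection robust case.} For $p=1$ and $r\ge r_*$, in particular for $r=2$ and $r=\infty$, the optimal exponent is
\[
\Big(1+\frac{d(d-k)}{2d-k-1}\Big)^{-1}.
\]
When $2\le k\le d-2$, this is strictly larger than both $\frac1{d-k+1}$ and $\frac2{d+2}$. For $2$-planes in $\R^4$ it equals $\frac5{13}$, whereas both earlier exponents equal $\frac13$. For hyperplanes it equals $\frac12$, so in that case the maximum over $\xi$ gives no better exponent than the mean.

\smallskip

The upper bound comes from a reverse inequality for the projections of a function with a single frequency scale.

\begin{prop}\label{pr:single}
Let $2\le k\le d-1$, $1\le r\le r_*$ and $N\ge2$. If $f$ is a Schwartz function on $\R^d$ and $\hat f$ is supported in $\{\frac12\le|\eta|\le2\}$, then
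\[
\|f\|_{L^1(B_N)}\lesssim N^{1+\frac{n-1}{r}}(\log N)^6\,[f]_r .
\]
For $r=1$ the logarithm can be omitted.
\end{prop}

We deduce the upper bound from this proposition in Section~\ref{sec:sum}, and prove the proposition in Sections~\ref{sec:single} and~\ref{sec:xray}. Sharpness is proved in Section~\ref{sec:sharp}.

\subsection{Proof of the upper bound in Theorem~\ref{th:main}}\label{sec:sum}
By scaling we may take $R=1$. Since $\SW^k_{1,r}$ is nondecreasing in $r$, we may take $r\le r_*$, and $r=1$ when $k=d-1$. Since $\W_p\le2$, we may assume $D\le1$.

Fix a smooth $\chi$ in \eqref{eq:multi}. Fix also a smooth partition of unity $1=\hat\vartheta_0+\sum_{l\ge1}\hat\vartheta(2^{-l}\cdot)$, with $\hat\vartheta_0$ supported in $B_2$ and $\hat\vartheta$ supported in $\{\frac12\le|\eta|\le2\}$. Let $h=2^{-j}$. The function $\chi_h*(\mu-\nu)$ is supported in $B_2$, and we write $\sum_{l\ge0}f_l$ for its decomposition along this partition.

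For $\eta\in\xi$ we have $|\hat\mu(\eta)-\hat\nu(\eta)|\le2\pi|\eta|\,\W_1(P_{\xi\#}\mu,P_{\xi\#}\nu)$. Averaging over $\xi$ and over the spheres of $\xi$ gives
\[
\|f_0\|_\infty\lesssim\int_{B_2}|\hat\mu-\hat\nu|\lesssim D.
\]
For $l\ge1$, let $\mu^l,\nu^l$ be the images of $\mu,\nu$ under $x\mapsto2^lx$. Let $\vartheta^{l,j}$ have Fourier transform $\hat\vartheta(\eta)\hat\chi(2^{l-j}\eta)$. Every Schwartz seminorm of $\vartheta^{l,j}$ is $O((1+2^{l-j})^{-d-2})$. By Proposition~\ref{pr:single} and \eqref{eq:conv},
\begin{equation}\label{eq:piece}
\|f_l\|_{L^1(B_2)}=\|\vartheta^{l,j}*(\mu^l-\nu^l)\|_{L^1(B_{2^{l+1}})}\lesssim(1+2^{l-j})^{-d-2}\,2^{ls}\,l^6D .
\end{equation}
Since $s\le d$, summing over $l$ gives $\|\chi_{2^{-j}}*(\mu-\nu)\|_1\lesssim2^{js}(j+1)^6D$. This norm is also at most $2$. In particular $D>0$, because $\mu\ne\nu$. Let $J$ be the largest integer with $2^{Js}D\le1$. Then \eqref{eq:multi} yields
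\[
\W_p(\mu,\nu)^p\lesssim D\sum_{j=0}^J2^{j(s-p)}(j+1)^6+2^{-Jp}.
\]
The right-hand side is $O(D)$ if $p>s$, and $O(D^{p/s}(J+1)^7)$ if $p\le s$. When $r=1$ the factor $(j+1)^6$ is absent, and the sum is $O(D^{p/s})$ for $p<s$. \qed

\subsection{Proof of Proposition~\ref{pr:single}}\label{sec:single}
The annulus is covered by the interiors of finitely many rotated copies of $\Gamma$. By a partition of unity and \eqref{eq:conv}, we may assume that $\hat f$ is supported in $\Gamma$. We normalize $[f]_r=1$ and take $\phi$ as in \eqref{eq:dual}. For $r=1$ the claim follows at once from \eqref{eq:chart}, \eqref{eq:dual} and $|X_z\phi|\lesssim N^n$. From now on $1<r\le r_*$.

Let $\rho\ge2$ be a power of $2$, and let $\II_\rho$ be the family of dyadic intervals of length $\rho$. For $I\in\II_\rho$, let $I^*$ be the union of $I$ and its two neighbours. For $\psi$ with bounded support in $t$, and $1\le i\le n$, define
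\[
D_i\psi(z,y):=\min_{I\in\II_\rho}\big|X_z(\psi\,\one_{\{t_i\notin I^*\}})(y)\big|.
\]
This quantity is large only when the integral $X_z\psi(y)$ cannot be accounted for by a single slab of width $3\rho$. The following lemma concerns the case $n=1$, where we write $w\in\R^k$ instead of $z$. It is proved in Section~\ref{sec:xray}.

\begin{Lem}\label{le:xray}
Let $k\ge2$, $1<r\le2$ and $\Lambda>0$. Let $F$ be a Schwartz function on $\R^{k+1}$ with $\hat F$ supported in $\Gamma$, and put $A^r:=\int_{[-3,3]^k}\|X_wF\|_1^r\dd w$. There is a Borel set $E\subset[-1,1]^k$ with $|E|\lesssim(\log\rho)^5(A/\Lambda)^r$ such that
\[
\int_{[-1,1]^k\setminus E}\int_{\R^k}|X_wF|\,(D_1\psi)^2\dd y\dd w\lesssim\Lambda\,\rho^{1-k}\|\psi\|_2^2
\]
for every $\psi\in\HH$ with bounded support in $t$.
\end{Lem}

We first lift the lemma to arbitrary $n$. Fix $i$. Let $w$ be the $i$-th column of $z$, let $z'$ collect the other columns, and let $t'$ collect the coordinates of $t$ other than $t_i$. For a function $h$ on $\R^d$, put
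\[
h_{z'}(y,t_i):=\int_{\R^{n-1}}h(y+z't',t)\dd t'.
\]
Then $X_zh=X_wh_{z'}$ and $D_i\psi(z,\cdot)=D_1\psi_{z'}(w,\cdot)$. The Fourier transform of $h_{z'}$ is $\hat h$ evaluated at $\tau'=-z'^T\zeta$. Hence $\widehat{f_{z'}}$ is supported in $\Gamma$, and $\psi_{z'}\in\HH$ when $\psi\in\HH$. Moreover, \eqref{eq:planch} with $(k+1,n-1)$ in place of $(k,n)$ gives
\[
\int_{[-1,1]^{k\times(n-1)}}\|\psi_{z'}\|_2^2\dd z'\lesssim\|\psi\|_2^2.
\]
We apply the lemma to each $F=f_{z'}$ and integrate in $z'$, using \eqref{eq:chart}. The joint measurability of the sets $E$ is checked in the proof of the lemma. We then take the union of the exceptional sets over $i$, and add the set $\{z:\|X_zf\|_1>\Lambda\}$. This produces $Z(\rho,\Lambda)\subset Z$ with
\begin{equation}\label{eq:excep}
|Z(\rho,\Lambda)|\lesssim(\log\rho)^5\Lambda^{-r},\qquad \|X_zf\|_1\le\Lambda\ \text{ for }z\in Z\setminus Z(\rho,\Lambda),
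\end{equation}
such that, for all $i$ and all $\psi\in\HH$ with bounded support in $t$,
\begin{equation}\label{eq:lift}
\int_{Z\setminus Z(\rho,\Lambda)}\int_{\R^k}|X_zf|\,(D_i\psi)^2\dd y\dd z\lesssim\Lambda\,\rho^{1-k}\|\psi\|_2^2 .
\end{equation}

Next we bound $X_z\phi$ pointwise. Let $\phi_{I_1\dots I_i}$ be $\phi$ multiplied by the indicator function of $\{t_1\in I_1^*,\dots,t_i\in I_i^*\}$, with the convention that this is $\phi$ when $i=0$. Given $(z,y)$, choose $I_1,\dots,I_n$ in turn so that $I_i$ attains the minimum in $D_i\phi_{I_1\dots I_{i-1}}(z,y)$. Then
\[
|X_z\phi(y)|\le|X_z\phi_{I_1\dots I_n}(y)|+\sum_{i=1}^nD_i\phi_{I_1\dots I_{i-1}}(z,y).
\]
The first term is $O(\rho^n)$, because $\phi$ is bounded. Using $u\le\rho^n+\rho^{-n}u^2$ and summing over all possible intervals, we obtain
\[
|X_z\phi|\lesssim\rho^n+\rho^{-n}\sum_{i=1}^n\ \sum_{I_1,\dots,I_{i-1}\in\II_\rho}(D_i\phi_{I_1\dots I_{i-1}})^2 .
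\]
The functions $\phi_{I_1\dots I_{i-1}}$ belong to $\HH$, and their squared $L^2$ norms add up to $3^{i-1}\|\phi\|_2^2\lesssim N^d$. By \eqref{eq:excep} and \eqref{eq:lift}, every measurable $G\subset Z\setminus Z(\rho,\Lambda)$ therefore satisfies
\begin{equation}\label{eq:level}
\int_G\int_{\R^k}|X_zf|\,|X_z\phi|\dd y\dd z\lesssim\Lambda\big(\rho^n|G|+\rho^{1-d}N^d\big).
\end{equation}

It remains to choose the parameters. Let $j_0\ge0$ be the least integer with $2^{j_0r}\ge N^{n-1}$. For $0\le j\le j_0$, let $\rho_j\ge2$ be a power of $2$ with $\rho_j^{d+n-1}\simeq N^d2^{jr}$, so that $\rho_j\lesssim N$. Put $Z_j:=Z(\rho_j,2^j)$ and $Z_{-1}:=Z$. Then $Z$ is covered by $Z_{j_0}$ and the sets $Z_{j-1}\setminus Z_j$ for $0\le j\le j_0$.

We have $\rho_j^{1-d}N^d\simeq2^{-jr}\rho_j^n$. By \eqref{eq:excep} and \eqref{eq:level}, the contribution of $Z_{j-1}\setminus Z_j$ to \eqref{eq:dual} is at most a constant times
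\[
(\log N)^5\,2^{j(1-r)}\rho_j^n\simeq(\log N)^5N^{1+\frac{n-1}{r_*}}\,2^{j(1-\frac r{r_*})}\lesssim(\log N)^5N^{1+\frac{n-1}r}.
\]
Here we used $\frac n{d+n-1}=1-\frac1{r_*}$ and $\frac{dn}{d+n-1}=1+\frac{n-1}{r_*}$, and then $r\le r_*$ and $2^{jr}\lesssim N^{n-1}$. By \eqref{eq:phi}, \eqref{eq:chart} and H\"older's inequality, the contribution of $Z_{j_0}$ is at most a constant times
\[
N^n|Z_{j_0}|^{1-\frac1r}\lesssim(\log N)^5N^{1+\frac{n-1}r}.
\]
There are $O(\log N)$ contributions, and the proposition follows. \qed

\subsection{Proof of Lemma~\ref{le:xray}}\label{sec:xray}
Put $Q:=[-1,1]^k$. If $A\ge\Lambda$ we take $E=Q$, so assume $A<\Lambda$. Write $w=(\sigma,\omega)\in\R\times\R^{k-1}$, and set $S(w):=\|X_wF\|_1$ and $\Omega:=[2,3]^{k-1}$. For $\eta\in\R^{k+1}$ with $\frac18\le\eta_1\le8$, define the affine function $\sigma_\eta$ on $\R^{k-1}$ by
\[
\eta\cdot(w,1)=\eta_1\big(\sigma-\sigma_\eta(\omega)\big).
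\]

Fix a function $\beta_0\in C_c^\infty(\R)$ that equals $1$ on $[-3,-1]\cup[2,4]$, is supported in $[-4,-\frac12]\cup[\frac32,5]$, and satisfies $|\hat\beta_0(\tau)|\lesssim e^{-|\tau|^{1/2}}$. Any such cutoff in the Gevrey class of order $\frac32$ will do. In Steps 1 to 4 we fix a dyadic scale $L\ge\rho$ and an interval $I=[a,a+L)\in\II_L$, and we put
\[
\beta(t):=\beta_0\Big(\frac{t-a}L\Big),\qquad\kappa(u):=\frac L{1+L|u|},\qquad\bar S(\sigma,\omega):=\int_{-1}^1\kappa(\sigma-\sigma')S(\sigma',\omega)\dd\sigma'.
\]
From $\kappa(u+v)\le(1+L|v|)\kappa(u)$ we get
\begin{equation}\label{eq:slow}
\bar S(\sigma+v,\omega)\le(1+L|v|)\,\bar S(\sigma,\omega).
\end{equation}

\smallskip
\textbf{Step 1: the lines that meet a given line.} Let $w^0\in[-1,1]\times\Omega$ and $y^0\in\R^k$. Let $h\in L^2(\R^{k+1})$ vanish unless $t\in\operatorname{supp}\beta$. We claim that
\begin{equation}\label{eq:hair}
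\int_I\int_Q\big|X_wh\big(y^0+(w^0-w)t\big)\big|^2\dd w\dd t\lesssim L^{1-k}\int\kappa\big(\eta\cdot(w^0,1)\big)|\hat h(\eta)|^2\dd\eta .
\end{equation}
The left-hand side involves the lines with slope in $Q$ that meet the line $t\mapsto(y^0+w^0t,t)$ at a height $t\in I$.

Put $H(y,t):=h(y^0+y+w^0t,t)$ and $b:=w-w^0$. For $t\in I$,
\[
X_wh(y^0-bt)=\int H(bu,t+u)\dd u,
\]
and the integrand vanishes unless $\frac L2\le|u|\le5L$. Since $k\ge2$, the coordinate $b_2$ exists, and it lies in $[-4,-1]$. Set $\alpha:=1/b_2\in[-1,1]$ and $\theta:=b/b_2\in\Theta:=\{\theta\in\R^k:\theta_2=1\}$. The map $w\mapsto(\alpha,\theta)$ is injective, with Jacobian comparable to $1$. Replacing $u$ by $\alpha u$, we see that the left-hand side of \eqref{eq:hair} is at most a constant times
\[
\int_\Theta\int_{-1}^1\int_\R\Big|\int_{\mathcal J}H(u\theta,t+\alpha u)\dd u\Big|^2\dd t\dd\alpha\dd\theta,\qquad \mathcal J:=\{\tfrac L2\le|u|\le20L\}.
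\]
Let $\tilde H(y,\tau)$ be the Fourier transform of $H$ in $t$. By Plancherel's theorem in $t$, this expression equals
\[
\int_\R\int_\Theta\int_{-1}^1\Big|\int_{\mathcal J}\tilde H(u\theta,\tau)e^{2\pi i\alpha\tau u}\dd u\Big|^2\dd\alpha\dd\theta\dd\tau .
\]
We can estimate the integral in $\alpha$ either by the Cauchy--Schwarz inequality in $u$ or by Plancherel's theorem in $\alpha$. It is therefore at most
\[
\min\{2|\mathcal J|,|\tau|^{-1}\}\int_{\mathcal J}|\tilde H(u\theta,\tau)|^2\dd u\lesssim\kappa(\tau)\int_{\mathcal J}|\tilde H(u\theta,\tau)|^2\dd u .
\]
The substitution $y=u\theta$ has Jacobian $|u|^{k-1}\simeq L^{k-1}$. We thus obtain the bound $L^{1-k}\int\kappa(\tau)|\hat H(\zeta,\tau)|^2\dd\zeta\dd\tau$. Since $|\hat H(\zeta,\tau)|=|\hat h(\zeta,\tau-w^0\cdot\zeta)|$, this proves \eqref{eq:hair}.

\smallskip
\textbf{Step 2: writing $F$ as a superposition of lines.} Fix a Schwartz function $\vartheta$ on $\R^k$ such that $\hat\vartheta(\zeta)=\zeta_1$ whenever $(\zeta,\tau)\in\Gamma$. If $\omega\in\Omega$ and $\eta\in\Gamma$, then $|\sigma_\eta(\omega)|\le\frac{3k}{4d}<1$. Fourier inversion and the substitution $\tau=-(\sigma,\omega)\cdot\zeta$ then give, for \emph{every} $\omega\in\Omega$,
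\begin{equation}\label{eq:inv}
F(y,t)=\int_{-1}^1(\vartheta*X_{w^0}F)(y-w^0t)\dd\sigma,\qquad w^0=(\sigma,\omega).
\end{equation}
Both the $L^1$ norm and the $L^\infty$ norm of $\vartheta*X_{w^0}F$ are $O(S(w^0))$. Averaging \eqref{eq:inv} over $\omega$ shows that $\|F\|_\infty\lesssim A<\Lambda$. Consequently,
\begin{equation}\label{eq:U}
U_I(w,y):=\int_I|F(y+wt,t)|\dd t\lesssim L\Lambda .
\end{equation}
For $h\in\HH$, define
\[
\NN(h)^2:=\int_Q\int_{\R^k}U_I\,|X_w(\beta h)|^2\dd y\dd w=\int_I\int_{\R^k}|F(y,t)|\int_Q|X_w(\beta h)(y-wt)|^2\dd w\dd y\dd t .
\]
By \eqref{eq:U}, $\NN$ is a continuous seminorm on $\HH$. Insert \eqref{eq:inv}, substitute $y=y^0+w^0t$, and apply \eqref{eq:hair} to $\beta h$ for each $y^0$ and $\sigma$. Since $\kappa(\eta\cdot(w^0,1))\le8\kappa(\sigma-\sigma_\eta(\omega))$, we get
\[
\NN(h)^2\lesssim L^{1-k}\int\bar S(\sigma_\eta(\omega),\omega)\,|\widehat{\beta h}(\eta)|^2\dd\eta .
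\]
By \eqref{eq:slow}, shifting the last coordinate of $\eta$ by $\tau$ multiplies the weight by at most $1+8L|\tau|$. Also $\int|\hat\beta(\tau)|(1+8L|\tau|)^{1/2}\dd\tau\lesssim1$. Minkowski's inequality therefore gives
\begin{equation}\label{eq:weighted}
\NN(h)^2\lesssim L^{1-k}\int\bar S(\sigma_\eta(\omega),\omega)\,|\hat h(\eta)|^2\dd\eta\qquad\text{for all $h\in\HH$ and $\omega\in\Omega$.}
\end{equation}

\smallskip
\textbf{Step 3: the exceptional directions.} Put $\Lambda_L:=\Lambda(L/\rho)^{1/2}$ and
\[
\Omega_\eta:=\{\omega\in\Omega:\ \bar S(\sigma_\eta(\omega),\omega)\le\Lambda_L\}.
\]
We call $\eta$ \emph{bad} if $|\Omega_\eta|<\frac12$, and \emph{good} otherwise. With $\delta:=8(k+1)^2(\log L)^2/L$, which is at least $1/L$, let
\[
E_L:=\{(\sigma,\omega)\in Q:\ |\sigma-\sigma_\eta(\omega)|<\delta\text{ for some bad }\eta\}.
\]
This set does not depend on $I$, and it is open in $Q$. When $F=f_{z'}$, the function $\bar S$ is continuous in all its variables and in $z'$. By Fatou's lemma, being bad is then an open condition on $(\eta,z')$, so the sets $E_L$ form a relatively open subset of $Z$. We claim that
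\begin{equation}\label{eq:EL}
|E_L|\lesssim(\log L)^5(A/\Lambda_L)^r .
\end{equation}

The kernel $\kappa$ is the sum of a function with $L^1$ norm $O(\log L)$ and a function with $L^r$ norm $O(1)$, because $r>1$. Young's inequality gives $\|\bar S\|_{L^r(\R\times\Omega)}\lesssim A\log L$. Thus the set $B:=\{(\sigma,\omega)\in\R\times\Omega:\bar S>\Lambda_L/2\}$ satisfies
\[
|B|\lesssim(\log L)^2(A/\Lambda_L)^r .
\]

We now follow C\'ordoba's argument. Fix $\omega^0\in[-1,1]^{k-1}$, and suppose that the section $E':=\{\sigma:(\sigma,\omega^0)\in E_L\}$ is not empty. Take a maximal $3\delta$-separated subset $\sigma^1<\dots<\sigma^K$ of $E'$. Then $|E'|\le6K\delta$ and $K\lesssim L$. For each $j$, choose a bad $\eta^j$ with $|\sigma^j-\sigma_{\eta^j}(\omega^0)|<\delta$, and put
\[
T_j:=\{(\sigma,\omega)\in\R\times\Omega:\ |\sigma-\sigma_{\eta^j}(\omega)|\le1/L\}.
\]
We have $|T_j|=2/L$. Since $\eta^j$ is bad, \eqref{eq:slow} gives $|T_j\cap B|\ge1/L$.

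For $j\ne l$, the affine function $\Delta:=\sigma_{\eta^j}-\sigma_{\eta^l}$ satisfies $|\Delta(\omega^0)|\ge|j-l|/L$. So either $|\nabla\Delta|\gtrsim|j-l|/L$, or $|\Delta|\ge|j-l|/(2L)$ on all of $\Omega$. In both cases the set $\{\omega\in\Omega:|\Delta(\omega)|\le2/L\}$ has measure $O(1/|j-l|)$, and hence $|T_j\cap T_l|\lesssim1/(L|j-l|)$. By the Cauchy--Schwarz inequality,
\[
\Big(\frac KL\Big)^2\le\Big(\int_B\sum_j\one_{T_j}\Big)^2\le|B|\sum_{j,l}|T_j\cap T_l|\lesssim|B|\,\frac KL\log L .
\]
It follows that $|E'|\lesssim(\log L)^3|B|$. Integrating in $\omega^0$ proves \eqref{eq:EL}.

\smallskip
\textbf{Step 4: the estimate at scale $L$.} Let $\psi\in\HH$ vanish unless $L\le\operatorname{dist}(t,I)\le3L$, so that $\psi=\beta\psi$. We claim that
\begin{equation}\label{eq:scale}
\int_{Q\setminus E_L}\int_{\R^k}U_I\,|X_w\psi|^2\dd y\dd w\lesssim\Lambda_LL^{1-k}\|\psi\|_2^2 .
\end{equation}
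Write $\psi=\psi^g+\psi^b$ by restricting $\hat\psi$ to the good and to the bad frequencies. It suffices to prove \eqref{eq:scale} with $X_w(\beta\psi^g)$ and with $X_w(\beta\psi^b)$ in place of $X_w\psi$.

For the good part we use the freedom to choose $\omega$ in \eqref{eq:weighted}. Define $\psi_\omega\in\HH$ by
\[
\hat\psi_\omega(\eta):=\hat\psi^g(\eta)\,\frac{\one_{\Omega_\eta}(\omega)}{|\Omega_\eta|}
\]
for good $\eta$, and $\hat\psi_\omega(\eta):=0$ otherwise. Then $\psi^g=\int_\Omega\psi_\omega\dd\omega$ and $|\hat\psi_\omega|\le2|\hat\psi|$. Wherever $\hat\psi_\omega\neq0$, the weight in \eqref{eq:weighted} is at most $\Lambda_L$. Hence
\[
\NN(\psi^g)\le\int_\Omega\NN(\psi_\omega)\dd\omega\lesssim(\Lambda_LL^{1-k})^{1/2}\|\psi\|_2 .
\]

For the bad part, let $w\in Q\setminus E_L$. Every bad $\eta$ satisfies $|\eta\cdot(w,1)|\ge\delta/8$, and
\[
\widehat{X_w(\beta\psi^b)}(\zeta)=\int\hat\beta(-w\cdot\zeta-\tau)\,\hat\psi^b(\zeta,\tau)\dd\tau .
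\]
By the Cauchy--Schwarz inequality and the choice of $\delta$,
\[
\|X_w(\beta\psi^b)\|_2^2\le\|\psi\|_2^2\int_{|\tau|\ge\delta/8}|\hat\beta|^2\dd\tau\lesssim Le^{-(L\delta/8)^{1/2}}\|\psi\|_2^2=L^{-k}\|\psi\|_2^2 .
\]
Together with \eqref{eq:U}, this proves \eqref{eq:scale}.

\smallskip
\textbf{Step 5: summing the scales.} Let $E$ be the union of the sets $E_L$ over all dyadic $L\ge\rho$. By \eqref{eq:EL} and the definition of $\Lambda_L$, we have $|E|\lesssim(\log\rho)^5(A/\Lambda)^r$.

Let $\psi$ be as in the lemma. For $I\in\II_L$ with dyadic parent $I_+$, put $\psi^I:=\psi\,\one_{\{t\in I_+^*\setminus I^*\}}$. This function satisfies the hypothesis of Step 4, and $\sum_{I\in\II_L}\|\psi^I\|_2^2\le6\|\psi\|_2^2$. Let $I_L(t)$ be the interval of $\II_L$ that contains $t$. The sets $I_{2L}(t)^*\setminus I_L(t)^*$, for $L\ge\rho$, form a partition of $\R\setminus I_\rho(t)^*$. Thus $D_1\psi\le\sum_{L\ge\rho}|X_w\psi^{I_L(t)}|$ for every $t$, and so
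\[
|X_wF(y)|\,D_1\psi(w,y)^2\le\int_\R|F(y+wt,t)|\Big(\sum_{L\ge\rho}|X_w\psi^{I_L(t)}(y)|\Big)^2\dd t .
\]
Minkowski's inequality and \eqref{eq:scale} give
\begin{align*}
\Big(\int_{Q\setminus E}\int|X_wF|(D_1\psi)^2\Big)^{1/2}
&\le\sum_{L\ge\rho}\Big(\sum_{I\in\II_L}\int_{Q\setminus E_L}\int U_I|X_w\psi^I|^2\Big)^{1/2}\\
&\lesssim\sum_{L\ge\rho}(\Lambda_LL^{1-k})^{1/2}\|\psi\|_2\lesssim(\Lambda\rho^{1-k})^{1/2}\|\psi\|_2 .
\end{align*}
The last series is geometric because $k-1>\frac12$. \qed

\subsection{The exponent $1/\max\{p,s\}$ is sharp}\label{sec:sharp}
The measures $\mu=\delta_0$ and $\nu=(1-\eps)\delta_0+\eps\delta_{e_1}$ satisfy $\W_p=\eps^{1/p}$ and $\SW^k_{1,r}\le\eps$. This rules out $\alpha>1/p$. To rule out $\alpha>1/s$ for $r<\infty$, it suffices, since $\W_p\ge\W_1$, to construct for all large $N$ measures on $B_1$ with
\begin{equation}\label{eq:goal}
\W_1(\mu,\nu)\gtrsim N^{-1},\qquad\SW^k_{1,r}(\mu,\nu)\lesssim N^{-s}.
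\end{equation}
As in \cite{CFMW}, the building block is a thin disc with many vanishing moments in the normal direction. As in \cite{NWS}, we superpose randomly translated discs. Here the normals are random too, and there are few enough of them that a typical $k$-plane sees only boundedly many discs.

We work in $B_{3N}$ and rescale at the end. Put
\[
\rho:=\begin{cases}N&\text{if }r\le r_*,\\ N^{\frac d{d+n-1}}&\text{if }r>r_*,\end{cases}\qquad M:=\lfloor cN^d\rho^{1-d}\rfloor,
\]
where $c\in(0,1)$ is a small constant chosen below. In both cases $M\le\rho^n$. Write $x=(x_1,x')$, and fix a nonzero real function $G_0\in C_c^\infty((-1,1)\times\{|x'|<1\})$. Put
\[
G(x):=G_0(x_1,x'/\rho),\qquad f_0:=\partial_1^{n+2}G .
\]
The function $f_0$ has mean zero, and $f_0$ and $\nabla f_0$ are bounded uniformly in $\rho$. It is supported in a disc $T_0$ of volume $|T_0|\simeq\rho^{d-1}$, and both $\|f_0\|_1$ and $\int(f_0)_+^2$ are comparable to $\rho^{d-1}$.

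Let $\xi\in G(d,k)$ and $\delta:=\operatorname{dist}(e_1,\xi)$. We claim that every $1$-Lipschitz function $g$ that is invariant under translations in $\xi^\perp$ satisfies
\begin{equation}\label{eq:disc}
\Big|\int gf_0\Big|\lesssim\rho^{d-1}(1+\rho\delta)^{-n-1}.
\end{equation}
Indeed, $\int gf_0=-\int\partial_1g\,\partial_1^{n+1}G=O(\rho^{d-1})$. If $\delta>0$, there is a unit vector $(\delta,v')\in\xi^\perp$, and $\partial_1g$ is constant in this direction. Each of the $n+1$ derivatives $\partial_1$ that act on $G$ can therefore be replaced by $-\delta^{-1}v'\cdot\nabla_{x'}$. Each replacement gains a factor $(\rho\delta)^{-1}$, which proves \eqref{eq:disc}.

Let $f_i(x):=f_0(O_i^{-1}(x-a_i))$ for $1\le i\le M$, where the $O_i$ are rotations and $a_i\in B_N$. Let $T_i$ be the corresponding discs, and put $f:=\sum_if_i$ and
\[
Y_i(\xi):=\big(1+\rho\operatorname{dist}(O_ie_1,\xi)\big)^{-n-1}.
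\]

We first take the rotations independent and uniform. For fixed $\xi$, the event $\operatorname{dist}(O_ie_1,\xi)\le u$ has probability $O(u^n)$, so $\E Y_i\lesssim\rho^{-n}$. Let $m\ge1$ be an integer. Expanding the power, and using $Y_i\le1$ and $M\le\rho^n$, we get
\[
\E\Big(\sum_iY_i\Big)^m\le C_m\sum_{l=1}^m(M\,\E Y_1)^l\le C_m'M\rho^{-n}.
\]
Since $u^r\le u+u^m$ for $m=\lceil r\rceil$, we can fix the rotations so that
\begin{equation}\label{eq:rot}
\Big\|\sum_iY_i\Big\|_{L^r(G(d,k))}\lesssim(M\rho^{-n})^{1/r}.
\end{equation}

Next we take the centers $a_i$ independent and uniform in $B_N$. Then $\E|T_i\cap T_j|\le|T_0|^2/|B_N|$ for $i\ne j$. We can therefore fix them so that $\sum_{i\ne j}|T_i\cap T_j|\lesssim cM\rho^{d-1}$. The function $g:=\max_i(f_i)_+$ is bounded and Lipschitz, uniformly in $N$. It equals $(f_i)_+$ on the part of $T_i$ that meets no other disc. If $c$ is small enough, it follows that
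\begin{equation}\label{eq:low}
\int gf\ge M\int(f_0)_+^2-C\sum_{i\ne j}|T_i\cap T_j|\gtrsim M\rho^{d-1}.
\end{equation}

The measures $f_\pm\dd x/(M\|f_0\|_1)$ have the same mass, which is at most $1$. Add to both the same multiple of $\delta_0$ to obtain probability measures on $B_{3N}$, and let $\mu,\nu$ be their images under $x\mapsto x/(3N)$. By Kantorovich duality, \eqref{eq:low} gives $\W_1(\mu,\nu)\gtrsim N^{-1}$, while \eqref{eq:disc} and \eqref{eq:rot} give
\[
\SW^k_{1,r}(\mu,\nu)\lesssim\frac{(M\rho^{-n})^{1/r}}{NM}.
\]
If $r\le r_*$, then $M\simeq N$ and the right-hand side is comparable to $N^{-2-(n-1)/r}$. If $r>r_*$, then $M\simeq\rho^n=N^{1+(n-1)/r_*}$ and it is comparable to $N^{-2-(n-1)/r_*}$. This proves \eqref{eq:goal}.

Finally, let $r=\infty$. We argue as in \cite[Proposition 3.7]{Zig}. For measures on $B_1$, the function $\xi\mapsto\W_1(P_{\xi\#}\mu,P_{\xi\#}\nu)$ is $2$-Lipschitz for the distance $\|P_\xi-P_{\xi'}\|$, and $G(d,k)$ has dimension $kn$. Hence, for every finite $m\ge1$,
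\[
\SW^k_{1,\infty}\le C_m(\SW^k_{1,m})^{\frac m{m+kn}}.
\]
An exponent $\alpha>1/s$ for $r=\infty$ would thus give an exponent larger than $1/s$ for some finite $m>r_*$, and we have just excluded this. The proof of Theorem~\ref{th:main} is complete. \qed

\section{Comparison when the projections are measured by $\W_p$}\label{sec:q}

Since $\W_1\le\W_q$, the upper bound of Theorem~\ref{th:main} also holds with $\SW^k_{q,r}$ for any $q$. For the usual choice $p=q=r$, a simpler argument gives a bound that is at least as good.

\begin{Thm}\label{th:q}
Let $1\le k\le d-1$ and $1<p<\infty$, and put $s':=2+\frac{d-k-1}{\min\{p,2\}}$. For all probability measures $\mu\neq\nu$ on $B_R$, with $D:=\SW^k_{p,p}(\mu,\nu)/R$,
\[
\W_p(\mu,\nu)\lesssim R\,D^{1/\max\{p,s'\}}\qquad\text{if }p\ne\tfrac{d-k+3}2 .
\]
If $p=\frac{d-k+3}2$, the same bound holds with an additional factor $\log^{1/p}(e+1/D)$. The exponent is optimal when $p\ge\frac{d-k+3}2$.
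\end{Thm}

For $k=1$ this is due to Zighem \cite{Zig}, who also proves optimality for smaller $p$. For $k\ge2$ and $1<p<\frac{d-k+3}2$, we do not know whether the exponent is optimal.

When $2\le k\le d-2$, Theorem~\ref{th:q} gives $\W_1\le\W_2\lesssim(\SW^k_{2,2})^{2/(d-k+3)}$ on the unit ball. By Theorem~\ref{th:main}, this exponent is not admissible for $\SW^k_{1,2}$. So the optimal exponent depends on $q$.

\subsection{Proof of the upper bound}
Put $q:=\min\{p,2\}$ and $q':=\frac q{q-1}\ge2$, and note that $\SW^k_{1,1}\le\SW^k_{q,q}\le\SW^k_{p,p}$. Let $\vartheta$ be a Schwartz function with $\hat\vartheta$ supported in $\Gamma$, normalized by $|\vartheta|+|\nabla\vartheta|\le(1+|x|)^{-2d-2}$. We claim that $f:=\vartheta*(\mu-\nu)$ satisfies
\begin{equation}\label{eq:q}
\|f\|_{L^1(B_N)}\lesssim N^{1+\frac{n-1}q}\,\SW^k_{q,q}(\mu,\nu)\qquad(N\ge2).
\end{equation}
After a partition of the annulus into finitely many pieces, this gives \eqref{eq:piece} with $s'$ in place of $s$ and without the factor $l^6$. The summation in Section~\ref{sec:sum} then proves the upper bound, because $p=s'$ exactly when $p=\frac{n+3}2$.

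Take $\phi$ as in \eqref{eq:dual}. The inner integral in \eqref{eq:dual} equals $\int G_z\dd\pi_{z\#}(\mu-\nu)$, where
\[
G_z(y):=\int X_z\vartheta(v)\,\overline{X_z\phi(y+v)}\dd v .
\]
Put $G_z^*(y):=\int(1+|v|)^{-k-1}|X_z\phi(y+v)|\dd v$. Then $|G_z|+|\nabla G_z|\lesssim G_z^*$, and $G_z^*$ varies by at most a constant factor on unit balls. Treating the cases $|y-y'|\le1$ and $|y-y'|>1$ separately, we find
\[
|G_z(y)-G_z(y')|\lesssim|y-y'|\big(G_z^*(y)+G_z^*(y')\big).
\]
Since $\pi_z=\pi_z\circ P_{\xi(z)}$, we have $\W_q(\pi_{z\#}\mu,\pi_{z\#}\nu)\lesssim\W_q(P_{\xi(z)\#}\mu,P_{\xi(z)\#}\nu)$ for $z\in Z$. Integrate the last display against an optimal coupling of $\pi_{z\#}\mu$ and $\pi_{z\#}\nu$, and then over $z$. H\"older's inequality gives
\begin{equation}\label{eq:qdual}
\|f\|_{L^1(B_N)}\lesssim\SW^k_{q,q}(\mu,\nu)\,\sup_{x\in\R^d}\Big(\int_ZG_z^*(\pi_zx)^{q'}\dd z\Big)^{1/q'}.
\end{equation}

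By \eqref{eq:phi}, $G_z^*\lesssim N^n$. Writing $v=(v_1,\bar v)$, we also have
\[
\int_ZG_z^*(\pi_zx)^2\dd z\lesssim\int_Z\int_{\R^k}(1+|\bar v|)^{-k-1}|X_z\phi(\pi_zx+v)|^2\dd v\dd z .
\]
Fix $\bar v$ and the matrix $\bar z$ formed by the last $k-1$ rows of $z$. This fixes the vector $\bar y$ of the last $k-1$ coordinates of $\pi_zx+v$. The function $(y_1,t)\mapsto\phi(y_1,\bar y+\bar zt,t)$ on $\R^{n+1}$ belongs to $\HH$, and its squared $L^2$ norm is $O(N^{n+1})$ by \eqref{eq:phi}. By \eqref{eq:planch} with $k=1$, the integral in $(v_1,z_1)$ is $O(N^{n+1})$, and hence so is the whole integral. The supremum in \eqref{eq:qdual} is therefore at most a constant times
\[
\big(N^{n(q'-2)}N^{n+1}\big)^{1/q'}=N^{1+\frac{n-1}q},
\]
which proves \eqref{eq:q}. \qed

\subsection{The exponent $\frac1p$ is sharp}
Following an idea of \cite{Zig}, we hide a small mass behind a positive projected density. Let $\lambda$ be the uniform probability measure on $B_1\setminus B_{1/2}$, and let $\chi$ be a smooth probability density supported in $B_{1/16}$. For $0<\eps\le\frac12$, put
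\[
\mu:=(1-\eps)\lambda+\eps\chi,\qquad\nu:=(1-\eps)\lambda+\eps\chi(\cdot-e_1/4).
\]
The mass $\eps$ that $\mu$ gives to $B_{1/16}$ must travel a distance at least $\frac18$. Thus $\W_p(\mu,\nu)\gtrsim\eps^{1/p}$.

For every $\xi$, both projections have densities bounded below by a positive constant on $\xi\cap B_{1/2}$. Their difference is the divergence of the vector field
\[
V=\frac\eps4\,P_\xi e_1\int_0^1(P_\xi\chi)\Big(\cdot-\frac u4P_\xi e_1\Big)\dd u,
\]
which is supported in that ball and is of size $O(\eps)$. The linear interpolation between the two projections therefore solves the continuity equation with a velocity of size $O(\eps)$. By \cite[Theorem 5.14]{San}, the $\W_p$ distance between the endpoints of such a curve is at most the time integral of the $L^p$ norm of its velocity. Hence $\SW^k_{p,p}(\mu,\nu)\lesssim\eps$, and no exponent larger than $\frac1p$ is admissible. \qed

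\end{document}
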